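\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Beyond the Square-Root-Logarithmic Saving in Approximating Maximum Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exhaustive search approximates the maximum independent set of an $N$-vertex graph within a factor $N/B$ in time $N^{O(B)}$. Song~\cite{song} showed that, in quasi-polynomial time, this ratio can be improved by a factor $2^{c\sqrt{\log N}}$ for a fixed $c>0$. We show that with more time the constant becomes arbitrarily large. There is an absolute constant $a$ such that the following holds for every $C$ and all large $t$. If $B\ge2^{at}$, $t\le C\sqrt{\log(N/B)}$, and the graph has an independent set of size $2^{-t}N$, then a deterministic algorithm finds one of size $2^tB$ in time $N^{O(B)}$. This gives an $R$-approximation in time $N^{O(N/(R2^{C\sqrt{\log R}}))}$ for every constant $C$ and all $R\le N/2^{O(C\sqrt{\log N})}$.

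For all $R$, including the quasi-polynomial range, we obtain the constant $2$. In particular, the ratio $N/2^{2\sqrt{\log N}}$ is achievable in time $N^{O(\log N)}$. We do not obtain an unbounded constant in quasi-polynomial time.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $N$ vertices, and let $\alpha(G)$ be the largest size of a set of pairwise nonadjacent vertices. An $R$-approximation algorithm returns such a set with at least $\alpha(G)/R$ elements. In polynomial time, Feige~\cite{feige} achieves $R=O(N(\log\log N)^2/(\log N)^3)$. The ratio $N^{1-\eps}$ is NP-hard to achieve~\cite{hastad,zuck}. Khot and Ponnuswami~\cite{kp} exclude $N/2^{(\log N)^{3/4+\eps}}$ unless NP has randomized quasi-polynomial-time algorithms.

With more time, the natural benchmark is exhaustive search. Trying all sets of at most $B$ vertices gives the ratio $N/B$ in time $N^{O(B)}$, and the time can be reduced to $2^{B}N^{O(1)}$~\cite{bep,ckpw}. We call the factor by which an algorithm beats this benchmark its \emph{saving}. Bansal, Chalermsook, Laekhanukit, Nanongkai, and Nederlof~\cite{bclnn} obtained a saving of nearly $\log^2R$ for moderate ratios $R$. Recent manuscripts claim $2^{o(n)}$-time algorithms for satisfiability. The consequence stated in~\cite{eth} for independent sets of size $h$ in bounded-degree graphs saves a factor $\sqrt{\log h}$ in the exponent. We do not use these claims.

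In quasi-polynomial time, Lovett~\cite{lovett} obtained the saving $2^{\Omega((\log N)^{1/3})}$, and Song~\cite{song} raised it to $2^{\Omega(\sqrt{\log N})}$. Song's theorem is the closest earlier result. It states that if $\alpha(G)\ge2^{-t}N$ and $t\le\sqrt{\log N}/12$, then an independent set of size $2^t$ can be found in time $N^{O(t)}$.

Both algorithms round the Lasserre hierarchy. Put $q_N:=\sqrt{\log N\log\log N}$. The integrality gaps of Tulsiani~\cite{tulsiani} show that, with up to $2^{\Omega(q_N)}$ levels, such a rounding cannot save more than $2^{O(q_N)}$. This leaves open whether $2^{\Theta(\sqrt{\log N})}$ is the right order of the saving.

\subsection{Our result}

We show that it is not, once the number of levels is $2^{\omega(\sqrt{\log N})}$.

\begin{theorem}[Informal version of Theorem~\ref{thm:formal}]\label{thm:main}
There is an absolute constant $a$ such that the following holds for every $C\ge1$ and all sufficiently large $t$. If $\alpha(G)\ge2^{-t}N$, $B\ge2^{at}$, and $t\le C\sqrt{\log(N/B)}$, then a deterministic algorithm finds an independent set of size $2^tB$ in time $N^{O(B)}$. Consequently, for $R\le N/2^{2(a+1)C\sqrt{\log N}}$, there is a deterministic $R$-approximation with running time
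\[
N^{O\left(N/(R\,2^{C\sqrt{\log R}})\right)}.
\]
\end{theorem}

The first lemma of the proof already gives the constant $2$, with no restriction on the range.

\begin{theorem}\label{thm:two}
For every $2\le R\le N$, there is a deterministic $R$-approximation with running time $N^{O((1+B_0)\log R)}$, where $B_0:=N/(R\,2^{2\sqrt{\log R}})$. In particular, the ratio $N/2^{2\sqrt{\log N}}$ is achievable in time $N^{O(\log N)}$.
\end{theorem}

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Reference & Approximation ratio & Time\\
\hline
Feige~\cite{feige} & $O(N(\log\log N)^2/(\log N)^3)$ & $N^{O(1)}$\\
Lovett~\cite{lovett} & $N/2^{\Omega((\log N)^{1/3})}$ & $N^{O((\log N)^{1/3})}$\\
Song~\cite{song} & $O(N/2^{\sqrt{\log N}/12})$ & $N^{O(\sqrt{\log N})}$\\
Theorem~\ref{thm:two} & $N/2^{2\sqrt{\log N}}$ & $N^{O(\log N)}$\\
\hline
\cite{bep,ckpw} & $R$ & $2^{N/R}N^{O(1)}$\\
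Bansal et al.~\cite{bclnn} & $R$ & $2^{\widetilde O(N/(R\log^2R)+R\log^2R)}N^{O(1)}$\\
Theorem~\ref{thm:main} & $R\le N/2^{O(C\sqrt{\log N})}$ & $N^{O(N/(R2^{C\sqrt{\log R}}))}$\\
\hline
\end{tabular}
\caption{Ratios and running times. Here $C$ is any constant, and $\widetilde O$ hides powers of $\log\log R$.}
\end{table}

\section{Technique Overview}

\subsection{The Method of Lovett and Song}

The algorithms of~\cite{lovett,song} start from a pseudo-distribution with marginals about $2^{-t}$ and apply a density increment in the style of Kelley and Meka~\cite{km}. In Song's analysis, while the edge density exceeds $2^{-h}$, each doubling of the marginals costs a factor $2^{O(h)}$ in the number of vertices. The total loss is $2^{O(th)}$, and taking $h\approx t$ leads to $t=O(\sqrt{\log N})$.

The following example shows why conditioning alone should not do better. Let the vertices be the conjunctions of $t$ literals on $m$ Boolean variables, adjacent when they conflict. Fixing $B$ variables affects only about a $tB/m$ fraction of the vertices. Yet the instance is easy: assigning all variables independently keeps a $2^{-t}$ fraction of the vertices and no edge. Our proof shows that a form of this second rounding is available whenever conditioning stalls.

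\subsection{Our Techniques}

\paragraph{Step 1: Condition only when it is cheap.}
We locally maximize the sum of the $p$-th powers of the marginals, with $p\approx\eps t$. This loses only a factor $2^{O(\eps t^2)}$ in the number of vertices.

\paragraph{Step 2: Recover the variables.}
We cover almost all edges by $2^{O(t)}B$ vertex sets, called cells, using the random-walk argument of Arora, Barak, and Steurer~\cite{abs,steurer}. Correlation rounding~\cite{brs,rt} inside a cell produces a random variable that almost always excludes an endpoint of each edge. Each vertex now behaves like a conjunction of conditions on these variables. Random pinning~\cite{montanari,rt} removes most dependencies among the variables.

\paragraph{Step 3: Show that the conjunctions are short.}
The relevant conditions of a typical vertex fall into $O_\eps(t)$ groups, each satisfied with constant probability. Otherwise Step~1 could have continued. The proof combines spread families, as in~\cite{alwz}, with the orthogonality argument that bounds the size of $k$-wise independent sample spaces~\cite{abi}.

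\paragraph{Step 4: Round each group at cost $2^{o(t)}$.}
We partition the groups in $O_\eps(t)$ ways, so that conflicting groups usually share a part in a constant fraction of the partitions. Sampling independently in every part of every partition would again cost $2^{\Omega(t^2)}$. Instead, each group selects boundedly many of its parts, and a conflicting group can locate one of them on a short list. We then isolate the selected parts within these lists, in the manner of Linial's color reduction~\cite{linial}.

\medskip
Steps~3 and~4 contain the main new arguments. Running Lasserre roundings at a nearly linear number of levels goes back at least to Manurangsi and Trevisan~\cite{mt}.

\section{Preliminaries}

All logarithms have base $2$, unless written $\ln$.

\begin{definition}[Pseudo-distribution]
A pseudo-distribution of level $r$ assigns a real number $\nu(T)$ to each $T\subseteq V$ with $|T|\le2r$. We require that $\nu(\emptyset)=1$, that $\nu(T)=0$ if $T$ contains an edge, and that $(\nu(S\cup T))_{|S|,|T|\le r}$ is positive semidefinite.
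\end{definition}

We write $\nu(u)$ for $\nu(\{u\})$ and $x_u$ for the indicator of the vertex $u$. Parts (a)--(c) below are standard~\cite{laurent,brs}, and part (d) is~\cite[Lemma~4.4]{song}.

\begin{lemma}[Basic facts]\label{lem:basic}
Let $\nu$ have level $r$.
\begin{enumerate}[label=(\alph*)]
\item For $|Q|\le r$, the numbers $\nu(T)$, $T\subseteq Q$, are the moments of a probability distribution of $x_Q\in\{0,1\}^Q$. These local distributions are consistent.
\item Any family of functions, each depending on at most $r/2$ coordinates, has a positive semidefinite covariance matrix.
\item For $|Q|<r$, conditioning on a value of $x_Q$ of positive probability gives a pseudo-distribution of level $r-|Q|$. We call it a \emph{conditioning on $Q$}. Averaging over the value recovers the moments of $\nu$.
\item If $N\ge2^t$ and $\alpha(G)\ge2^{-t}N$, then a rational level-$r$ pseudo-distribution with $\sum_u\nu(u)\ge2^{-t-1}N$ can be computed deterministically in time $N^{O(r)}$.
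\end{enumerate}
\end{lemma}

We also use the weighted form of Tur\'an's bound due to Motzkin and Straus~\cite{ms}.

\begin{lemma}[Extraction]\label{lem:ms}
Given a distribution $\pi$ on $V$, one can find in polynomial time an independent set of size at least $1/\Pr_{u,v\sim\pi}[u=v\text{ or }uv\in E]$.
\end{lemma}

\begin{proof}
The probability changes affinely when mass is moved between two adjacent vertices. We can therefore move all the mass of one of them to the other without increasing it. Repeat until the support $I$ is independent. The probability is then at least $1/|I|$.
\end{proof}

\section{Proof of the main theorem}

Section~\ref{sec:stationary} carries out the conditioning and proves Theorem~\ref{thm:two}. Sections~\ref{sec:partition} and~\ref{sec:selection} prove two general lemmas. Sections~\ref{sec:cells}--\ref{sec:heavy} construct the cells and bound the number of groups. Sections~\ref{sec:nodes} and~\ref{sec:round} give the rounding, and Section~\ref{sec:complete} completes the proof.

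\subsection{Stationary pseudo-distributions}\label{sec:stationary}

For an integer $p\ge2$, put $\Phi(\nu):=\sum_u\nu(u)^p$. We condition for as long as $\Phi$ grows at a prescribed rate.

\begin{lemma}[Stationarity]\label{lem:stat}
Let $t,s\ge1$ be integers and $B>0$ a rational number. Suppose $N\ge2^t$ and $\alpha(G)\ge2^{-t}N$. In time $N^{O(s+pt/\log(1+1/B))}$ one can find a pseudo-distribution $\nu_0$ of level at least $2s$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Phi(\nu_0)\ge2^{-p(t+1)}N$.
\item $\Phi(\nu')\le(1+1/B)^{|Q|}\Phi(\nu_0)$ for every conditioning $\nu'$ of $\nu_0$ on a set $Q$ with $|Q|\le s$.
\item Let $\pi(u):=\nu_0(u)^p/\Phi(\nu_0)$, and let $M(u,v):=\Cov(x_u,x_v)/(\nu_0(u)\nu_0(v))$ on the support of $\pi$. Then $\E_{u,v\sim\pi}M(u,v)^2\le1/B$ and $\Pr_{u,v\sim\pi}[uv\in E]\le2^{2-p}/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k:=\lceil p(t+1)/\log(1+1/B)\rceil$, and apply Lemma~\ref{lem:basic}(d) at level $k+2s$. Convexity gives (a). While some conditioning violates (b), pass to it. Since $\Phi\le N$, at most $k$ levels are used in total.

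Conditioning on $x_v=1$ multiplies $\nu_0(u)$ by $1+M(u,v)$. By (b), $\E_{u\sim\pi}(1+M(u,v))^p\le1+1/B$. Averaging over $v\sim\pi$ and expanding gives
\[
\sum_{j=1}^p\binom pj\E_{u,v\sim\pi}M(u,v)^j\le\frac1B.
\]
As in~\cite{lovett,song}, every term is nonnegative, because $M$ and its entrywise powers are positive semidefinite. The term $j=2$ gives the first bound. On edges $M=-1$, so every even moment is at least $\Pr[uv\in E]$. The even coefficients sum to $2^{p-1}-1\ge2^{p-2}$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have $\Pr_{u,v\sim\pi}[u=v]\le1/\Phi(\nu_0)$. So Lemma~\ref{lem:stat} with $s=1$ and Lemma~\ref{lem:ms} give an independent set of size at least
\begin{equation}\label{eq:simple}
\tfrac12\min\{2^{p-2}B,\ 2^{-p(t+1)}N\}.
\end{equation}
We may assume $\log R\ge25$, since otherwise exhaustive search suffices. Try all $t\ge1$, and consider one with $2^{-t}N\le\alpha(G)\le2^{1-t}N$. It is enough to find a maximum independent set or one of size $k:=2^{1-t}N/R$.

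If $t>2\sqrt{\log R}$, then $k\le2B_0$ and we use exhaustive search. Otherwise take
\[
p:=\Big\lfloor\frac{\log R+t-2}{t+1}\Big\rfloor\ge\frac{\log R-3}{t+1}\ge2,\qquad B:=2^{3-p}k.
\]
The quantity in Eq.~\eqref{eq:simple} is then at least $k$. The inequality of arithmetic and geometric means gives $p+t+1\ge2\sqrt{\log R-3}$, so $B=O(B_0)$. Finally, $pt=O(\log R)$ and $1/\log(1+1/B)\le\max\{1,B\}$. For $R=N/2^{2\sqrt{\log N}}$ we have $B_0=O(1)$.
\end{proof}

Taking $p=2t+3$ and $B=2^{-t}$ in Eq.~\eqref{eq:simple} also recovers Song's theorem, with its running time $N^{O(t)}$.

\subsection{Partitions from correlations}\label{sec:partition}

If every edge is correlated but each vertex has few correlated partners, then the edges are often captured by small sets. The claim in the next proof is a version of the small-set argument of~\cite{abs,steurer}. A partition \emph{keeps} an edge if both endpoints lie in the same part.

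\begin{lemma}[Partitions]\label{lem:part}
Let $0<\rho\le1/2$, $\Gamma\ge2\rho^{-2}$, and $L\ge1$. Let $H$ be a graph with $m$ vertices, and let $\psi_e$, $e\in V(H)$, be vectors of norm at most $1$. Suppose that $\langle\psi_e,\psi_{e'}\rangle\le-\rho$ on every edge. Suppose also that each $e$ has at most $\Gamma^5L$ vertices $e'$ with $|\langle\psi_e,\psi_{e'}\rangle|>1/\Gamma$.

Then, in time polynomial in $m$ and $\Gamma$, one can find $d\le\rho^{-O(1)}\log\Gamma$ partitions of $V(H)$ into parts of size at most $\Gamma^{O(1)}L$, such that all but $mL/\Gamma$ edges are kept by at least $\log\Gamma$ of them. The implied constants are absolute.
\end{lemma}

\begin{proof}
Put $D:=\Gamma^5L$, $\Delta:=L/(2\Gamma^2)$, and $\lambda:=\rho^{82}$. All degrees in $H$ are at most $D$. Give the edges weights $w\in(0,1]$, and write $\vol$ for a sum of weighted degrees.

\emph{Claim: a nonempty induced subgraph with all weighted degrees at least $\Delta$ contains a nonempty set $S$ of size at most $\Gamma^{O(1)}L$ that spans weight at least $\lambda^2\vol(S)/64$.}

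We work in this subgraph. Let $T$ be its random-walk operator, which is a self-adjoint contraction for $\langle f,g\rangle:=\sum_e\deg(e)f(e)g(e)$. Let $j\ge1$ be the largest integer with $\rho^{2j}\ge2/\Gamma$. Then $\Gamma\le\rho^{-5j}$.

Consider the spectral measure of $T$ with respect to the vector-valued function $\psi$, divided by the total volume. It has mass at most $1$ and first moment at most $-\rho$. By H\"older's inequality, its $2j$-th moment is at least $\rho^{2j}$. Hence some $e$ satisfies
\[
\sum_{e'}T^{2j}(e,e')\langle\psi_e,\psi_{e'}\rangle\ge2/\Gamma.
\]
So, with probability at least $1/\Gamma$, the $2j$-step walk from $e$ ends at a vertex whose inner product with $\psi_e$ exceeds $1/\Gamma$. These vertices have total volume at most $D^2$.

Let $f_i:=T^i\mathbf 1_e/\deg(e)$, so that $f_i\ge0$ and $\langle f_i,1\rangle=1$. Cauchy--Schwarz gives $\|f_{2j}\|^2\ge(\Gamma D)^{-2}$. Also $\|f_1\|^2\le\max f_1\le\Delta^{-2}$. Thus $\|f_{2j}\|^2/\|f_1\|^2\ge\Gamma^{-16}/4\ge\lambda^{2j-1}$, and some $1\le i<2j$ has $\|f_{i+1}\|^2\ge\lambda\|f_i\|^2$. For $f:=f_i+f_{i+1}$,
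\[
\langle f,Tf\rangle\ge2\|f_{i+1}\|^2\ge\tfrac\lambda2\|f\|^2,\qquad\|f\|^2\ge(\Gamma D)^{-2}.
\]
Let $\vartheta:=\lambda(\Gamma D)^{-2}/16$ and $g:=\max\{f-\vartheta,0\}$. Since $g(e)g(e')\ge f(e)f(e')-\vartheta f(e)-\vartheta f(e')$ for all pairs,
\[
\langle g,Tg\rangle\ge\langle f,Tf\rangle-4\vartheta\ge\tfrac\lambda4\|f\|^2\ge\tfrac\lambda4\|g\|^2.
\]
In particular $g\ne0$. Its support has at most $2/(\vartheta\Delta)\le\Gamma^{O(1)}L$ vertices. Summing over ordered pairs and using Cauchy--Schwarz,
\[
\sum_{e,e'}w(e,e')\min\{g(e),g(e')\}^2\ge\frac{\langle g,Tg\rangle^2}{2\|g\|^2}\ge\frac{\lambda^2}{32}\|g\|^2.
\]
Integrating over $s>0$ shows that one of the sets $\{g^2>s\}$ satisfies the claim. It can be found by trying all $e$, $i$, and level sets.

Now suppose that the total weight $W$ exceeds $mL/\Gamma^2$. Repeatedly remove, as a new part, either a vertex of current weighted degree less than $\Delta$ or a set given by the claim. Removals of the first kind delete weight at most $m\Delta\le W/2$. So the resulting partition keeps weight at least $\lambda^2W/128$.

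Start from unit weights, construct such a partition, halve the weights of the edges it keeps, and repeat. After $O(\lambda^{-2}\log\Gamma)$ rounds, the total weight has dropped from at most $mD$ to at most $mL/\Gamma^2$. An edge kept fewer than $\log\Gamma$ times has weight more than $1/\Gamma$, so there are at most $mL/\Gamma$ such edges.
\end{proof}

By adding a partition into singletons if necessary, we always take $d\ge1$.

\subsection{A selection lemma}\label{sec:selection}

In the next lemma, the number of selected elements times the permitted drop is at most $\xi$, which can be arbitrarily small. This is the source of the unbounded constant in Theorem~\ref{thm:main}.

\begin{lemma}[Selection]\label{lem:select}
For all $\rho,\xi\in(0,1]$ there is an integer $m_*$ with the following property. Let $X$ be a nonempty finite set, and let $g$ map the nonempty subsets of $X$ to $[0,1]$. Then there are $1\le j\le m_*$ and $Y\subseteq X$ with $|Y|\le j$ such that, for every $A\subseteq X$ with $|A|\ge\rho|X|$, there are $y\in Y$ and $I\subseteq A$ with $1\le|I|\le m_*$ and
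\[
g(I)-g(I\cup\{y\})\le\xi/j.
\]
\end{lemma}

\begin{proof}
Put $\sigma:=\rho^2/4$, $k:=\lceil\sigma^{-1}\ln(4/\sigma)\rceil$, and $\xi':=\xi/k$. Let $y_1,y_2,\ldots$ be independent uniform elements of $X$. A \emph{prefix} is a set $\{y_1,\ldots,y_l\}$ with $l\ge1$. For $i\ge1$ we use three definitions.
\begin{itemize}
\item An element $y$ is \emph{$i$-cheap} for $I$ if $g(I)-g(I\cup\{y\})\le\xi'/i$.
\item A set $I$ is \emph{$i$-stable} if at least $\sigma|X|$ elements are $i$-cheap for it.
\item A set $A$ with $|A|\ge\rho|X|$ is \emph{$i$-evasive} if the probability that it contains an $i$-stable prefix of length at most $i$ is at most $(\sigma/2)^i$.
\end{itemize}

Suppose that no set is $i$-evasive. Let $Y$ consist of $ki$ further random elements. The probability that some $i$-stable prefix of length at most $i$ has no $i$-cheap element in $Y$ is at most $i(1-\sigma)^{ki}\le(\sigma/2)^i$. Fix $Y$ for which this bound holds. Every $A$ with $|A|\ge\rho|X|$ then contains a prefix with an $i$-cheap element in $Y$. This is the conclusion with $j=ki$.

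It remains to show that such an $i$ exists below a bound depending only on $\rho$ and $\xi$. Otherwise, for every $T$ there is a pair $(X,g)$ having an $i$-evasive set $A_i$ for each $i\le T$. Define
\[
P_{h,m}(i,i'):=\Pr\big[y_1,\ldots,y_m\in A_i\cap A_{i'}\text{ and }g(\{y_1,\ldots,y_m\})\le1-h\xi'/2\big].
\]
If $i\ge2m$ and $P_{0,1}(i,i')\ge\sigma$, then
\begin{equation}\label{eq:extend}
P_{h+1,i}(i',i')\ge P_{h,m}(i,i')\,\big(P_{0,1}(i,i')-\sigma\big)^{i-m}-(\sigma/2)^i.
\end{equation}
To see this, extend a tuple counted by $P_{h,m}(i,i')$ to length $i$. Require each new element to lie in $A_i\cap A_{i'}$ and, if the current prefix is not $i$-stable, not to be $i$-cheap for it. Each step succeeds with probability at least $P_{0,1}(i,i')-\sigma$. The resulting tuples with an $i$-stable prefix have probability at most $(\sigma/2)^i$. On all the others, $g$ drops by at least $(i-m)\xi'/i\ge\xi'/2$.

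Pass to a subsequence of values of $T$ along which each of the countably many numbers $P_{h,m}(i,i')$ converges, and use the same notation for the limits. We claim that for every $h\ge0$ there are $m$ and $\gamma>0$ such that $P_{h,m}(i,i)\ge\gamma$ for infinitely many $i$. For $h>2/\xi'$, this contradicts $g\ge0$.

For $h=0$, take $m=1$ and $\gamma=\rho$. Suppose the claim holds for $h$. For any $s$ of its indices, Cauchy--Schwarz gives $\sum_{i,i'}P_{h,m}(i,i')\ge(s\gamma)^2$. So among any $s\ge2/\gamma^2$ of them, two distinct ones have $P_{h,m}(i,i')\ge\gamma^2/2$. By the infinite Ramsey theorem, this holds for all pairs in some infinite set of indices. In the same way, after passing to a further infinite subset, all pairs have $P_{0,1}(i,i')\ge\rho^2/2=2\sigma$.

Fix an index $i\ge2m$ in this set so large that $\gamma':=\gamma^2\sigma^i/2-(\sigma/2)^i$ is positive. Eq.~\eqref{eq:extend} passes to the limit and gives $P_{h+1,i}(i',i')\ge\gamma'$ for every other index $i'$ in the set. This proves the claim for $h+1$.
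\end{proof}

\subsection{Cells}\label{sec:cells}

We fix the following parameters until the end of Section~\ref{sec:round}. Let $0<\eps\le1$, and let $t$ be sufficiently large in terms of $\eps$. Put
\[
p:=\lfloor\eps t/4\rfloor,\qquad\Gamma_1:=2^{20t},\qquad\Gamma_{i+1}:=\Gamma_i^{k_*}\quad(1\le i\le8),
\]
where $k_*$ is a sufficiently large absolute integer. Each $\log\Gamma_i$ is thus an absolute constant times $t$. Let $B$ be an integer, and assume
\begin{equation}\label{eq:assume}
\alpha(G)\ge2^{-t}N,\qquad B\ge\Gamma_9,\qquad N\ge2^{\eps t^2}B.
\end{equation}
Our goal is an independent set of size $2^{2t}B$.

Apply Lemma~\ref{lem:stat} with $s=2B$, and write $\Phi:=\Phi(\nu_0)$. Vertices with $\nu_0(u)\le2^{-t-2}$ contribute at most $\Phi/2$ to $\Phi$. So for some $\tau\in[2^{-t-2},1/2]$, the set $U_0:=\{u:\tau<\nu_0(u)\le2\tau\}$ contributes at least $\Phi/(2t+4)$. As $t$ is large, $\Phi\le(3\tau)^p|U_0|$. Hence $\pi(u)\ge3^{-p}/|U_0|$ on $U_0$, and Lemma~\ref{lem:stat}(c) gives $\sum_{u,v\in U_0}M(u,v)^2\le9^p|U_0|^2/B$.

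Let $U$ consist of the vertices whose row sum here is at most $2\cdot9^p|U_0|/B$. Put $n:=|U|\ge|U_0|/2$ and $L:=n/B$. Since $n\ge2^{-p(t+3)}N$, we have
\begin{equation}\label{eq:degree}
L\ge2^{2pt},\qquad\sum_{v\in U}M(u,v)^2\le2^{4t}L\quad(u\in U).
\end{equation}
In particular, $G[U]$ has maximum degree at most $2^{4t}L$. By Lemma~\ref{lem:stat}(b), every conditioning $\nu'$ of $\nu_0$ on at most $2B$ vertices satisfies
\begin{equation}\label{eq:spread}
\sum_{u\in U}\nu'(u)^p\le8\Phi\le(4\tau)^pn.
\end{equation}

Say that two discrete random variables \emph{interact} if their joint law is at $\ell_1$-distance more than $1/\Gamma_4$ from the product of their laws. If they interact, their mutual information is at least $1/(2\Gamma_4^2)$, by Pinsker's inequality. If they do not, then $[-1,1]$-valued functions of them have covariance at most $1/\Gamma_4$ in absolute value.

\begin{lemma}[Cells]\label{lem:cells}
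There are a conditioning $\nu$ of $\nu_0$ on at most $B$ vertices, a set $U_1\subseteq U$ with $|U_1|\ge n/300$, and a set $\cC$ of at most $\Gamma_2B$ cells. Each cell $c$ has a variable $z_c=x_{Q_c}$ with $|Q_c|\le\Gamma_3$. Each $u\in U_1$ has events $E_{u,c}$ determined by $z_c$, all but $\Gamma_2$ of which are the sure event. For $J\subseteq\cC$ put
\[
z_J:=(z_c)_{c\in J},\qquad E_{u,J}:=\bigcap_{c\in J}E_{u,c},\qquad\kappa_u(J):=-\log\Pr[E_{u,J}].
\]
With all probabilities taken under $\nu$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item Always $\kappa_u(J)\le t+5$. If $|J|\le B/\Gamma_3$, then $\sum_{u\in U_1}2^{(p-1)\kappa_u(J)}\le2^{5t}n$.
\item All but $O(nL/\Gamma_1)$ edges $uv$ of $G[U_1]$ are assigned a cell $c=c(uv)$ with $\Pr[E_{u,c}\cap E_{v,c}]\le1/\Gamma_1$. Each cell is assigned at most $\Gamma_2^2L^2$ edges.
\item For each $u\in U_1$, all but $\Gamma_4^4L$ vertices $v\in U_1$ satisfy $|\Cov(\mathbf 1_{E_{u,J}},\mathbf 1_{E_{v,J'}})|\le1/\Gamma_4$ for all $J,J'$.
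\item Each cell $c$ has a family $\mathcal G_c$ of subsets of $\cC\setminus\{c\}$ of sizes $1,\ldots,t$, with at most $\Gamma_5^k$ members of size $k$. If $J\subseteq\cC\setminus\{c\}$, $|J|\le t$, and $z_c$ interacts with $z_J$, then $J$ contains a member of $\mathcal G_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The cells.} Apply Lemma~\ref{lem:part} to $G[U]$ with $\rho=2^{-2t-4}$ and $\Gamma=\Gamma_1$. The vectors are those whose Gram matrix is the covariance matrix of the $x_u$ under $\nu_0$. The hypothesis follows from Eq.~\eqref{eq:degree}, since $|\Cov(x_u,x_v)|\le|M(u,v)|$. We get $d\le\Gamma_1^{O(1)}$ partitions.

The cells are their parts with at least $L/(d\Gamma_1)$ vertices. There are at most $d^2\Gamma_1B\le\Gamma_2B$ cells, each has at most $\Gamma_2L$ vertices, and each vertex lies in at most $\Gamma_2$ of them. The smaller parts contain at most $nL/\Gamma_1$ edges. So all but $2nL/\Gamma_1$ edges $uv$ can be assigned a cell $c(uv)$ containing them.

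\emph{The variables.} Under $\nu_0$, adding $v$ to a set $Q$ lowers $\E\Var(x_u\mid x_Q)$ by at least $\E\Cov(x_u,x_v\mid x_Q)^2$. Greedy selection therefore gives $Q_c\subseteq c$ with $|Q_c|\le\Gamma_3$ and
\[
\E_{u,v\in c}\E\Cov(x_u,x_v\mid z_c)^2\le1/\Gamma_3.
\]
For an edge $uv$ assigned to $c$, define
\[
o_\nu(uv):=\sum_z\min\big\{\Pr\nolimits_\nu[x_u=1,z_c=z],\ \Pr\nolimits_\nu[x_v=1,z_c=z]\big\}.
\]
On an edge, the conditional covariance is minus the product of the conditional marginals. Hence $o_{\nu_0}(uv)\le\E|\Cov(x_u,x_v\mid z_c)|^{1/2}$, and Jensen's inequality gives
\begin{equation}\label{eq:overlap}
\sum_{uv}o_{\nu_0}(uv)\le\sum_c|c|^2\,\Gamma_3^{-1/4}\le\Gamma_2^3\Gamma_3^{-1/4}nL.
\end{equation}
Since $o_\nu$ is concave in $\nu$, a random conditioning does not increase it in expectation.

\emph{Bad vertices and cells.} Fix a conditioning $\nu$, and put $\theta:=\Gamma_4^{-4}$, $\Lambda:=\Gamma_4^5$, and $Z_u:=(z_c)_{c\ni u}$. Call $u$ \emph{bad} if $Z_u$ interacts with $Z_v$ for more than $L/\theta$ vertices $v\in U$.

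For a cell $c$ and $1\le i\le t$, build a family $\mathcal M_i$ of $i$-sets greedily. A set $S$ is \emph{full} if it lies in $\Lambda^{i-|S|}$ members of $\mathcal M_i$. Go through the $i$-sets $J\not\ni c$ for which $z_c$ interacts with $z_J$, and add $J$ unless it contains a full set. At the end, every such $J$ contains a full set, possibly itself, and no $S$ lies in more than $\Lambda^{i-|S|}$ members. Call $c$ \emph{bad} if $\emptyset$ is full for some $i$.

If $c$ is not bad, let $\mathcal G_c$ consist of the full sets for all $i$. By double counting, it has at most $\sum_i\binom ik\Lambda^k\le\Gamma_5^k$ members of size $k$.

If $c$ is bad, then $|\mathcal M_i|=\Lambda^i$ for some $i$. Choose each cell independently with probability $\theta$, and let $X$ count the members of $\mathcal M_i$ all of whose cells are chosen. Then
\[
\E X=(\Lambda\theta)^i,\qquad\E X^2\le\Lambda^i\sum_{k=0}^i\binom ik\Lambda^{i-k}\theta^{2i-k}=(\E X)^2(1+1/\Gamma_4)^i.
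\]
Thus $\Pr[X>0]\ge1/2$.

\emph{Pinning.} Let $T:=\Gamma_4^3$. Choose each cell with probability $\theta$ and each vertex of $U$ with probability $\theta/L$, independently. Let $P$ be the set of coordinates occurring in the chosen variables $z_c$ and $Z_v$. Then $\E|P|\le2\theta\Gamma_2\Gamma_3B\le B/(4T)$. Replace $P$ by $\emptyset$ if $|P|>B/T$, which happens with probability at most $1/4$.

Let $Z$ be $z_c$ for a bad cell or $Z_u$ for a bad vertex. With probability at least $1/4$, the tuple $x_P$ determines a variable that interacts with $Z$. Writing $\mathsf I$ for mutual information, we get
\begin{equation}\label{eq:bad}
\E_P\,\mathsf I_\nu(Z;x_P)\ge1/(8\Gamma_4^2).
\end{equation}
Now take independent copies $P_1,\ldots,P_T$ of $P$ and a uniform $i\in\{1,\ldots,T\}$. Let $\nu$ be $\nu_0$ conditioned on a random value of the coordinates in $P_1\cup\cdots\cup P_{i-1}$. Each variable $Z=z_c$ or $Z=Z_u$ has entropy at most $\Gamma_2\Gamma_3$, so the chain rule gives $\E_\nu\E_P\,\mathsf I_\nu(Z;x_P)\le\Gamma_2\Gamma_3/T$. By Eq.~\eqref{eq:bad}, each cell and each vertex is bad with probability at most $8\Gamma_2\Gamma_3/\Gamma_4\le\Gamma_4^{-1/2}$.

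The average of $\nu(u)/\tau$ over $U$ has expectation at least $1$, and it is at most $4$ by Eq.~\eqref{eq:spread}. So it is at least $1/2$ with probability at least $1/8>3/25$. By Markov's inequality, we can fix such a $\nu$ for which, in addition, the fractions of bad cells and bad vertices are at most $25\Gamma_4^{-1/2}$, and $\sum o_\nu(uv)$ is at most $25$ times the bound in Eq.~\eqref{eq:overlap}.

The mean square of $\nu(u)/\tau$ is at most $16$. By Cauchy--Schwarz, at least $n/256$ vertices have $\nu(u)\ge\tau/4$. Let $U_1$ consist of those that are not bad. Delete the bad cells and the members of the families $\mathcal G_c$ that meet them. At most $nL/\Gamma_1$ edges lose their cell, and (d) holds.

\emph{The events.} For $u\in c$, let $E_{u,c}$ be the event that $\Pr[x_u=1\mid z_c]\ge\tau/(8\Gamma_2)$. For $u\notin c$, let it be the sure event. Every $E_{u,J}$ is determined by $Z_u$, which gives (c).

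For an assigned edge, $\Pr[E_{u,c}\cap E_{v,c}]\le8\Gamma_2\,o_\nu(uv)/\tau$. These bounds sum to at most $nL/\Gamma_1^2$, so Markov's inequality gives (b).

Finally, for each $c\ni u$, the probability that $x_u=1$ and $E_{u,c}$ fails is at most $\tau/(8\Gamma_2)$. A union bound and H\"older's inequality give
\[
\tau/8\le\Pr[x_u=1,\ E_{u,J}]\le\big(\E\Pr[x_u=1\mid z_J]^p\big)^{1/p}\,\Pr[E_{u,J}]^{1-1/p}.
\]
The first inequality holds for every $J$ and gives $\kappa_u(J)\le t+5$. If $|J|\le B/\Gamma_3$, then $z_J$ involves at most $B$ coordinates. Raising the display to the power $p$ and summing with Eq.~\eqref{eq:spread} bounds the sum in (a) by $32^pn\le2^{5t}n$.
\end{proof}

From now on, all local distributions are those of $\nu$. We call the unassigned edges \emph{exceptional} and the others \emph{ordinary}. On four more occasions we will declare at most $nL/\Gamma_1$ edges exceptional.

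The function $\kappa_u$ is monotone in $J$. By Lemma~\ref{lem:cells}(a) and two applications of Markov's inequality, if $J$ is a \emph{random} set of at most $B/\Gamma_3$ cells, then all but $2^{-t}n$ vertices $u\in U_1$ satisfy
\begin{equation}\label{eq:tail}
\Pr\nolimits_J[\kappa_u(J)\ge g]\le2^{6t-pg/2}\qquad\text{for all }g\ge0.
\end{equation}

\subsection{Free sets and their closures}\label{sec:free}

We next define a class of sets of cells whose pairwise unions are nearly independent. Let $\mathcal H:=\{S\cup\{c\}:c\in\cC,\ S\in\mathcal G_c\}$. For a nonempty set $S$ of cells, put
\[
\wt(S):=\sum_{H\in\mathcal H,\ H\supseteq S}\Gamma_6^{-|H\setminus S|},
\]
and call $S$ \emph{linked} if $\wt(S)>\Gamma_6^{-3(|S|-1)}$. We have
\[
\sum_c\wt(\{c\})\le|\cC|\sum_{k\ge1}(k+1)(\Gamma_5/\Gamma_6)^k\le|\cC|/\Gamma_5.
\]
Delete every cell $c$ for which $\{c\}$ is linked, leaving $\wt$ unchanged. The edges assigned to these cells, at most $nL/\Gamma_1$ of them, become exceptional. From now on, ``cell'' means a remaining cell.

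Two properties of linked sets will be used.
\begin{enumerate}[label=(L\arabic*)]
\item If $S\subseteq H\in\mathcal H$, $|S|\ge2$, and $|S|\ge|H|/2$, then $S$ is linked. Indeed, $\wt(S)\ge\Gamma_6^{-|S|}$ and $|S|<3(|S|-1)$.
\item If $S\ne\emptyset$ is not linked, then it has at most $\Gamma_7^k$ linked supersets with $k$ more cells. Indeed, their weights sum to at most $(t\Gamma_6)^k\wt(S)$, and each exceeds $\Gamma_6^{-3k}\Gamma_6^{-3(|S|-1)}$.
\end{enumerate}

A set is \emph{free} if it has no linked subset. The \emph{closure} $\cl(P)$ of a set of cells consists of $P$ and all cells $c$ for which some linked set $S$ satisfies $c\in S\subseteq P\cup\{c\}$. Closure is monotone, and $\cl(\emptyset)=\emptyset$. If $Y$ is free and $c\notin\cl(Y)$, then $Y\cup\{c\}$ is free. The relation $c'\in\cl(\{c\})$ is symmetric, and $|\cl(\{c\})|\le1+\Gamma_7$.

\begin{lemma}[Closures are cheap]\label{lem:closure}
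There is an integer $D_1\ge2$, depending only on $\eps$, such that all but $2^{-t}n$ vertices $u\in U_1$ satisfy
\begin{equation}\label{eq:closure}
\kappa_u(\cl(Y))\le D_1|Y|\qquad\text{for every free $Y$ with $1\le|Y|\le t$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ contain each cell independently with probability $\Gamma_7^{-2}$. Let $J:=\cl(P)$ if this set has at most $B/\Gamma_3$ cells, and $J:=\emptyset$ otherwise.

Fix a free set $Y$ with $1\le|Y|\le t$, and condition on $Y\subseteq P$. Each $c\in\cl(P)\setminus P$ has a linked witness $S$. Either $S$ avoids $Y$ and extends $\{c\}$ by $k\ge1$ cells, or $S$ extends a nonempty subset of $Y$ by $k\ge1$ cells outside $Y$, one of which is $c$. By (L2),
\[
\E\big[|\cl(P)|\,\big|\,Y\subseteq P\big]\le t+\frac{|\cC|}{\Gamma_7^2}+|\cC|\sum_{k\ge1}\Gamma_7^{-k}+2^t\sum_{k\ge1}k\Gamma_7^{2-k}\le\frac B{2\Gamma_3}.
\]
The last step uses $|\cC|\le\Gamma_2B$ and $B\ge\Gamma_9$. Hence $\Pr[\cl(Y)\subseteq J]\ge\Gamma_7^{-2|Y|}/2$.

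The law of $J$ does not depend on $Y$. So every $u$ satisfying Eq.~\eqref{eq:tail} has, for all such $Y$,
\[
\kappa_u(\cl(Y))\le\frac2p\big(6t+1+2|Y|\log\Gamma_7\big)=O(|Y|/\eps).\qedhere
\]
\end{proof}

\subsection{Counting heavy cells}\label{sec:heavy}

Let $U_2$ be the set of vertices of $U_1$ that satisfy Eq.~\eqref{eq:closure}. Call a cell $c$ \emph{heavy} for $u\in U_2$ if $\Pr[E_{u,c}]\le1-2^{-2D_1}$. Let $S_u$ be a maximal set of heavy cells containing no linked pair. Every heavy cell then lies in $\cl(\{c\})$ for some $c\in S_u$. The next lemma shows that $S_u$ is small.

\begin{lemma}[Few heavy cells]\label{lem:heavy}
Let $\beta:=2^{6D_1+2}$. For every $u\in U_2$ and every set $J$ of cells,
\[
|S_u\cap J|\le\beta(\kappa_u(J)+1).
\]
In particular, $|S_u|\le K:=\beta(t+6)$.
\end{lemma}

\begin{proof}
We may assume that $S:=S_u\cap J$ is nonempty. Put $r_0:=\lfloor\kappa_u(J)/D_1\rfloor+1$, so that $D_1r_0\le2t$ and $r_0\le t$. Consider the pair $(S,r_0)$ and the pairs $(S\cap\cl(Y),|Y|)$ with $Y$ free and $1\le|Y|\le r_0$. Each of these pairs $(S',r)$ satisfies $\kappa_u(S')\le D_1r$. Choose one that maximizes $\beta_*:=|S'|/r$. It suffices to prove $\beta_*\le\beta$.

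Let $j:=\lceil r/2\rceil$, and let $\mathcal Y$ be the family of free $j$-subsets of $S'$. Build such a set one cell at a time. By maximality, the closure of the cells already chosen contains at most $\beta_*(j-1)\le|S'|/2$ cells of $S'$. Therefore
\begin{equation}\label{eq:many}
|\mathcal Y|\ge\frac{(|S'|/2)^j}{j!}\ge(\beta_*/2)^j.
\end{equation}

Put $\phi_c:=\mathbf 1_{E_{u,c}}-\Pr[E_{u,c}]$ and $\phi_Y:=\prod_{c\in Y}\phi_c$. Let $Y\ne Y'$ belong to $\mathcal Y$, and pick $c\in Y\setminus Y'$. We claim that $z_c$ does not interact with the tuple of variables of the other cells of $Y\cup Y'$. There are at most $2j-1\le t$ of these cells. So otherwise, by Lemma~\ref{lem:cells}(d), $Y\cup Y'$ contains some $H\in\mathcal H$. If $|H|=2$, then $H$ is a linked pair in $S_u$. If $|H|\ge3$, then (L1) shows that $H\cap Y$ or $H\cap Y'$ is linked. Both are impossible. Since $\E\phi_c=0$, it follows that $|\E\phi_Y\phi_{Y'}|\le1/\Gamma_4$.

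On the event $E_{u,S'}$, every $\phi_Y$ is at least $2^{-2D_1j}$. This event has probability at least $2^{-D_1r}\ge2^{-2D_1j}$. Hence
\[
2^{-6D_1j}\le\E\Big(\frac1{|\mathcal Y|}\sum_{Y\in\mathcal Y}\phi_Y\Big)^2\le\frac1{|\mathcal Y|}+\frac1{\Gamma_4}.
\]
The left side is at least $2^{-12t}\ge2/\Gamma_4$, so $|\mathcal Y|\le2^{6D_1j+1}$. Together with Eq.~\eqref{eq:many}, this gives $\beta_*\le\beta$.
\end{proof}

\subsection{Nodes and their partitions}\label{sec:nodes}

We now apply Lemma~\ref{lem:part} a second time, with a correlation that is independent of $t$. A \emph{node} of $u\in U_2$ is a pair $(u,c)$ with $c\in S_u$, and $c$ is its \emph{center}. The event of this node is $E_{u,\cl(\{c\})}$, which has probability at least $2^{-D_1}$. There are at most $Kn$ nodes.

Let $uv$ be an ordinary edge in $U_2$, and let $c=c(uv)$. Both $E_{u,c}$ and $E_{v,c}$ have probability at least $2^{-D_1}$, while their intersection has probability at most $1/\Gamma_1$. So $c$ is heavy for both $u$ and $v$. Choose a node of $u$ and a node of $v$ such that $c$ lies in the closure of each center. We say that this pair \emph{represents} $uv$. The events of the two nodes have covariance at most $1/\Gamma_1-2^{-2D_1}\le-2^{-3D_1}$.

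Apply Lemma~\ref{lem:part} to the graph of representing pairs, with $\rho=2^{-3D_1}$ and $\Gamma=\Gamma_4$. The vectors come from Lemma~\ref{lem:basic}(b), and the hypothesis follows from Lemma~\ref{lem:cells}(c) and $K\le\Gamma_4$. We obtain partitions $F_1,\ldots,F_d$ of the nodes, with $d=O_\eps(t)$ and parts of size at most $\Gamma_5L$. All but $KnL/\Gamma_4\le nL/\Gamma_1$ pairs are kept by at least $\rho_1d$ partitions, where $\rho_1>0$ depends only on $\eps$. Declare the edges of the remaining pairs exceptional.

Next refine each partition. Whenever a part has fewer than $L/\Gamma_8$ nodes with a given center, turn these nodes into singletons. The nodes paired with a given node have at most $(1+\Gamma_7)^2$ distinct centers. So at most $Kn\cdot d\cdot(1+\Gamma_7)^2L/\Gamma_8\le nL/\Gamma_1$ pairs are newly separated in some partition. Declare their edges exceptional.

For a part $\sigma$ that is not a singleton, let $J_\sigma$ be the union of $\cl(\{c\})$ over the centers $c$ of its nodes. There are at most $\Gamma_5\Gamma_8$ such centers, so $|J_\sigma|\le\Gamma_8^2$. For a singleton, let $J_\sigma:=\emptyset$. For $v\in U_2$, let $J_v$ be the union of $J_\sigma$ over all parts containing a node of $v$. Then $|J_v|\le Kd\Gamma_8^2\le\Gamma_8^3$.

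\begin{lemma}[Limited overlap]\label{lem:overlap}
There are an integer $D_2\ge2$, depending only on $\eps$, and a set $U_3\subseteq U_2$ with $|U_3|\ge n/400$, such that every $u\in U_3$ satisfies
\begin{equation}\label{eq:share}
|\{v\in U_2:\kappa_u(J_v)\ge g\}|\le2^{-pg/4}L/\Gamma_8\qquad\text{for all integers }g\ge D_2.
\end{equation}
Moreover, $\kappa_u(J_\sigma)<D_2$ for every $u\in U_3$ and every part $\sigma$.
\end{lemma}

\begin{proof}
Choose $D_2$ with $2^{pD_2/4}\ge\Gamma_8^6$. Let $J$ be the union of $J_v$ over $\lceil B/\Gamma_8^4\rceil$ independent uniform vertices $v\in U_2$. Then $|J|\le B/\Gamma_3$. If $n_g$ denotes the left side of Eq.~\eqref{eq:share}, then
\[
\Pr[\kappa_u(J)\ge g]\ge\tfrac12\min\{1,\ n_g/(\Gamma_8^4L)\}.
\]
For $u$ satisfying Eq.~\eqref{eq:tail} and $g\ge D_2$, this gives $n_g\le2^{6t+1-pg/2}\Gamma_8^4L$, which implies Eq.~\eqref{eq:share}. At least $n/300-2^{1-t}n\ge n/400$ vertices qualify.

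A part $\sigma$ that is not a singleton contains nodes of at least $L/\Gamma_8$ distinct vertices $v$, and $J_\sigma\subseteq J_v$ for all of them. The last assertion therefore follows from Eq.~\eqref{eq:share} with $g=D_2$.
\end{proof}

\subsection{Rounding}\label{sec:round}

Fix a positive rational $\delta\le\eps/(120\beta(D_2+1))$ depending only on $\eps$, and put $b:=3\delta\beta t$. Since $p\ge\eps t/5$,
\begin{equation}\label{eq:b}
b\le\frac p{8(D_2+1)}.
\end{equation}

\paragraph{Labels and lists.}
Write $F_y(e)$ for the part of $F_y$ containing the node $e$. For nonempty $I\subseteq\{1,\ldots,d\}$, define
\[
\lk(e,I):=\bigcap_{y\in I}F_y(e),\qquad g_e(I):=\frac{\log\max\{1,\ |\lk(e,I)|\,\Gamma_8/L\}}{2\log\Gamma_8}\in[0,1].
\]
Apply Lemma~\ref{lem:select} to each $g_e$, with parameters $\rho_1$ and $\xi:=\delta t/(2\log\Gamma_8)$. Both depend only on $\eps$, and hence so does $m_*$. We obtain $j_e\le m_*$ and $Y_e$ with $|Y_e|\le j_e$.

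A \emph{label} is a triple $(j,y,\sigma)$ with $1\le j\le m_*$ and $\sigma$ a part of $F_y$. Each $u\in U_3$ has two sets of labels.
\begin{itemize}
\item Its \emph{own labels} $\Sigma_u$ are the triples $(j_e,y,F_y(e))$ with $e$ a node of $u$ and $y\in Y_e$.
\item Its \emph{list} $\mathcal L_u$ consists of the labels $(j,y,\sigma)$ such that $\sigma$ contains at least a $2^{-\delta t/j}$ fraction of $\lk(e,I)$, for some node $e$ of $u$ and some $I$ with $1\le|I|\le m_*$.
\end{itemize}
For each $j$, the list has at most $Kd^{m_*+1}2^{\delta t/j}$ labels.

Declare an edge exceptional if its two nodes lie in a common set $\lk(e,I)$ with $|I|\le m_*$ and $|\lk(e,I)|\le2^tL/\Gamma_8$. There are at most $Kn\cdot d^{m_*}2^tL/\Gamma_8\le nL/\Gamma_1$ such edges.

\begin{lemma}[Lists catch edges]\label{lem:catch}
If $uv$ is an ordinary edge in $U_3$, then some label $(j,y,\sigma)\in\Sigma_v\cap\mathcal L_u$ has the following property: either $\sigma$ is a singleton, or $c(uv)\in J_\sigma$.
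\end{lemma}

\begin{proof}
Let $e$ and $e'$ be the representing nodes of $u$ and $v$, respectively, and put $j:=j_{e'}$. The set $A:=\{y:F_y(e)=F_y(e')\}$ has at least $\rho_1d$ elements. Lemma~\ref{lem:select} gives $I\subseteq A$ with $1\le|I|\le m_*$, and $y\in Y_{e'}$, such that
\[
\max\{|\lk(e',I\cup\{y\})|,\ L/\Gamma_8\}\ge2^{-\delta t/j}|\lk(e',I)|.
\]
Here $\lk(e',I)=\lk(e,I)$. Since the edge is ordinary, the right side exceeds $L/\Gamma_8$. So $\sigma:=F_y(e')$ contains at least a $2^{-\delta t/j}$ fraction of $\lk(e,I)$, and $(j,y,\sigma)\in\Sigma_v\cap\mathcal L_u$. Finally, $c(uv)$ lies in the closure of the center of $e'\in\sigma$.
\end{proof}

\paragraph{The random experiment.}
Independently for every label $\lambda=(j,y,\sigma)$, make two independent choices. Declare $\lambda$ \emph{active} with probability $q_\lambda:=2^{-\lceil2\delta t/j\rceil}$, and draw a sample $z^\lambda$ from the local distribution of $z_{J_\sigma}$. A vertex $u\in U_3$ \emph{survives} if
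\begin{enumerate}[label=(\roman*)]
\item every $\lambda=(j,y,\sigma)\in\Sigma_u$ is active, and $z^\lambda$ satisfies $E_{u,J_\sigma}$; and
\item no label in $\mathcal L_u\setminus\Sigma_u$ is active.
\end{enumerate}

\begin{lemma}[Survival]\label{lem:survive}
Let $s_u$ be the probability that $u$ survives, and $s_{uv}$ the probability that $u$ and $v$ both survive. Then $s_u\ge2^{-pt}$ for all $u\in U_3$, and
\[
\sum_{uv\in E(G[U_3])}\frac{s_{uv}}{s_us_v}\le2^{-10t}nL.
\]
\end{lemma}

\begin{proof}
For $\lambda=(j,y,\sigma)$, put $a_{u,\lambda}:=q_\lambda2^{-\kappa_u(J_\sigma)}$. By Lemma~\ref{lem:overlap}, $a_{u,\lambda}\ge2^{-3\delta t/j}$ for large $t$. So the product of the $a_{u,\lambda}$ over the own labels coming from one node is at least $2^{-3\delta t}$.

We also have $\sum_{\lambda\in\mathcal L_u}q_\lambda\le m_*Kd^{m_*+1}2^{-\delta t/m_*}\le1/2$, since $K$ and $d$ are $O_\eps(t)$. Conditions (i) and (ii) are independent, so
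\begin{equation}\label{eq:su}
s_u\ge\frac12\prod_{\lambda\in\Sigma_u}a_{u,\lambda}\ge2^{-b(t+6)-1}\ge2^{-pt}.
\end{equation}

For $u\ne v$, independence of the labels gives
\begin{equation}\label{eq:pair}
s_{uv}\le\prod_{\lambda\in\Sigma_v}a_{v,\lambda}\prod_{\lambda\in\Sigma_u\setminus\Sigma_v}a_{u,\lambda}\le4s_us_v\prod_{\lambda\in\Sigma_u\cap\Sigma_v}a_{u,\lambda}^{-1}\le4s_us_v\,2^{b(\kappa_u(J_v)+1)}.
\end{equation}
The second step uses Eq.~\eqref{eq:su}. For the third, the part of a shared label contains nodes of both $u$ and $v$, so it is not a singleton. Every node of $u$ contributing a shared label therefore has its center in $S_u\cap J_v$, and Lemma~\ref{lem:heavy} bounds the number of these nodes.

Suppose now that $uv$ is an ordinary edge, and let $\lambda=(j,y,\sigma)$ be given by Lemma~\ref{lem:catch}. If $\lambda\notin\Sigma_u$, then $s_{uv}=0$, by (i) for $v$ and (ii) for $u$. If $\lambda\in\Sigma_u$, then $\sigma$ is not a singleton, so $c:=c(uv)\in J_\sigma$. Joint survival then requires $z^\lambda$ to satisfy $E_{u,c}\cap E_{v,c}$. We may thus replace the factor $a_{v,\lambda}$ by $q_\lambda/\Gamma_1$. In either case, the bound in Eq.~\eqref{eq:pair} may be multiplied by $2^{D_2}/\Gamma_1$.

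It remains to sum over the edges, oriented arbitrarily. If $g\le\kappa_u(J_v)<g+1$ for an integer $g\ge D_2$, then $b(\kappa_u(J_v)+1)\le pg/8$ by Eq.~\eqref{eq:b}. By Eq.~\eqref{eq:share}, all such pairs contribute at most
\[
4n\sum_{g\ge D_2}2^{-pg/8}L/\Gamma_8\le4nL/\Gamma_8.
\]
Every other edge has $2^{b(\kappa_u(J_v)+1)}\le2^t$. The exceptional ones contribute $O(2^tnL/\Gamma_1)$. The ordinary ones number at most $2^{4t}nL$, so they contribute at most $2^{5t+D_2+2}nL/\Gamma_1$. Since $\Gamma_1=2^{20t}$, the total is at most $2^{-10t}nL$.
\end{proof}

\subsection{Completing the proof of the main theorem}\label{sec:complete}

It remains to thin the survivors and to check the running time.

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:formal}
There is an absolute constant $a$ such that the following hold for every fixed $C\ge1$, with implied constants depending on $C$.
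\begin{enumerate}[label=(\alph*)]
\item There is $t_0(C)$ such that, for all integers $t,B$ with $2^{at}\le B\le N$ and $t_0(C)\le t\le C\sqrt{\log(N/B)}$, a deterministic algorithm running in time $N^{O(B)}$ finds an independent set of size at least $2^tB$ whenever $\alpha(G)\ge2^{-t}N$.
\item For $1\le R\le N/2^{2(a+1)C\sqrt{\log N}}$, there is a deterministic $R$-approximation with running time $N^{O(N/(R2^{C\sqrt{\log R}}))}$.
\end{enumerate}
\end{theorem}

\begin{proof}
First assume Eq.~\eqref{eq:assume}. Run the experiment of Section~\ref{sec:round}, and retain each survivor $u$ independently with probability $2^{3t}/(Ls_u)$. This is at most $1$, because $L\ge2^{2pt}$ and $s_u\ge2^{-pt}$. The expected number of retained vertices is at least $2^{3t}B/400$. By Lemma~\ref{lem:survive}, the expected number of edges among them is at most $(2^{3t}/L)^2\,2^{-10t}nL\le B$. For some outcome, deleting one endpoint of each edge leaves an independent set of size at least $2^{2t}B$.

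\emph{Running time.} Lemma~\ref{lem:stat} takes time $N^{O(t^2B)}$ and leaves at least $4B$ levels. Every local distribution used afterwards involves at most $3B$ coordinates, including the pinned ones. The other steps take time $N^{O(B)}$, as follows.
\begin{itemize}
\item We find $\nu$ by trying all conditionings on at most $B$ vertices and testing the bounds used to fix it. The families $\mathcal G_c$, the linked sets, and $U_2$ are found by enumerating sets of at most $t+1$ cells.
\item The partitions come from Lemma~\ref{lem:part}, and $U_3$ is found by testing Eq.~\eqref{eq:share}. We find $j_e$ and $Y_e$ by exhaustive search in time $2^dN^{O(1)}=N^{O(1)}$.
\item The retention of a vertex, or of a pair of vertices, is a conjunction of conditions on independent choices. There are polynomially many choices, each with at most $2^B$ values. The method of conditional expectations therefore finds a good outcome deterministically.
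\end{itemize}
All probabilities are rational numbers of bit length $N^{O(t^2B)}$, and arithmetic on them stays within this bound. The total time is $N^{O(t^2B)}$. If the initial pseudo-distribution has value below $2^{-t-1}N$, the algorithm stops, so the bound also holds without the promise.

(a) Take $a:=1+t^{-1}\log\Gamma_9=1+20k_*^8$ and $\eps:=C^{-2}$. Then $B':=\lceil B/t^2\rceil$ satisfies Eq.~\eqref{eq:assume}. We obtain an independent set of size $2^{2t}B'\ge2^tB$ in time $N^{O(B)}$.

(b) If $R$ is bounded in terms of $C$, solve the problem exactly. Otherwise put $t:=\lceil C\sqrt{\log R}\rceil$ and $B:=\lceil N/(R2^t)\rceil$. The bound on $R$ gives $B\ge2^{at}$. Also $N/B\ge R$, so $t\le2C\sqrt{\log(N/B)}$. Run (a) with $2C$ in place of $C$, search all sets of size at most $B$, and return the largest independent set found. If $\alpha(G)\ge2^{-t}N$, its size is at least $2^tB\ge N/R$. Otherwise its size is at least $\min\{\alpha(G),B\}\ge\alpha(G)/R$.
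\end{proof}

\subsection{Limitations of the Analysis}

The proof uses the promise on $\alpha(G)$ only through the value of the Lasserre relaxation. By~\cite{tulsiani}, in the form stated in~\cite[Proposition~4.8]{song}, there are infinitely many graphs on which this value exceeds $\alpha(G)$ by a factor $N/2^{O(q_N)}$ at all levels up to $2^{\Omega(q_N)}$. For a number of levels between $2^{\omega(\sqrt{\log N})}$ and this bound, the best saving obtainable from the relaxation is therefore at least $2^{\omega(\sqrt{\log N})}$, and for infinitely many $N$ at most $2^{O(\sqrt{\log N\log\log N})}$.

The strongest statement one could hope for along these lines is a saving of $2^{\Omega(q_N)}$ in quasi-polynomial time. We fall short of it in two ways. First, Lemma~\ref{lem:select} is proved by compactness, so we give no explicit rate at which $C$ may grow with $N$. Second, the construction requires $B\ge2^{at}$. In quasi-polynomial time we prove only the constant $2$ of Theorem~\ref{thm:two}.

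\begin{thebibliography}{99}\small
\bibitem{abi} N. Alon, L. Babai, and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 1986.
\bibitem{alwz} R. Alweiss, S. Lovett, K. Wu, and J. Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.}, 2021.
\bibitem{abs} S. Arora, B. Barak, and D. Steurer. Subexponential algorithms for unique games and related problems. \emph{J. ACM}, 2015.
\bibitem{bclnn} N. Bansal, P. Chalermsook, B. Laekhanukit, D. Nanongkai, and J. Nederlof. New tools and connections for exponential-time approximation. \emph{Algorithmica}, 2019. arXiv:1708.03515.
\bibitem{brs} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. \emph{FOCS}, 2011.
\bibitem{bep} N. Bourgeois, B. Escoffier, and V. Th. Paschos. Approximation of max independent set, min vertex cover and related problems by moderately exponential algorithms. \emph{Discrete Appl. Math.}, 2011.
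\bibitem{ckpw} M. Cygan, {\L}. Kowalik, M. Pilipczuk, and M. Wykurz. Exponential-time approximation of hard problems. arXiv preprint, 2008.
\bibitem{feige} U. Feige. Approximating maximum clique by removing subgraphs. \emph{SIAM J. Discrete Math.}, 2004.
\bibitem{hastad} J. H{\aa}stad. Clique is hard to approximate within $n^{1-\epsilon}$. \emph{Acta Math.}, 1999.
\bibitem{km} Z. Kelley and R. Meka. Strong bounds for 3-progressions. \emph{FOCS}, 2023.
\bibitem{kp} S. Khot and A. K. Ponnuswami. Better inapproximability results for MaxClique, chromatic number and Min-3Lin-Deletion. \emph{ICALP}, 2006.
\bibitem{laurent} M. Laurent. A comparison of the Sherali--Adams, Lov\'asz--Schrijver, and Lasserre relaxations for 0--1 programming. \emph{Math. Oper. Res.}, 2003.
\bibitem{linial} N. Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 1992.
\bibitem{lovett} S. Lovett. Approximating independent sets using additive combinatorics. arXiv:2610.25047, 2026.
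\bibitem{mt} P. Manurangsi and L. Trevisan. Mildly exponential time approximation algorithms for vertex cover, balanced separator and uniform sparsest cut. \emph{APPROX}, 2018.
\bibitem{montanari} A. Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications}, 2008.
\bibitem{ms} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 1965.
\bibitem{rt} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem{song} Z. Song. Improved quasi-polynomial-time approximation for maximum independent set. arXiv preprint, October 2026.
\bibitem{steurer} D. Steurer. Subexponential algorithms for $d$-to-1 two-prover games and for certifying almost perfect expansion. Manuscript, 2010.
\bibitem{tulsiani} M. Tulsiani. CSP gaps and reductions in the Lasserre hierarchy. \emph{STOC}, 2009.
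\bibitem{zuck} D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 2007.
\bibitem{eth} \emph{A refutation of \#ETH via ring CSPs, and its algorithmic consequences.} arXiv:2612.34699, 2026.
\end{thebibliography}

\end{document}
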